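\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem*{qone}{Question~1}
\newtheorem*{qtwo}{Question~2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bai}{{}^{\omega}\omega}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\res}{\mathbin{\upharpoonright}}
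\newcommand{\cat}{{}^{\frown}}
\newcommand{\wkd}{\mathrm{w}\diamondsuit}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\dlim}{\operatorname{lim}}

\title{Nonvanishing higher derived limits with small coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarosa and Lambie-Hanson proved that $\fd=\omega_n$ implies $\dlim^n\A[\Z^{(\omega_n)}]\neq0$. We prove in $\ZFC$ that $\fd=\omega_n$ implies $\dlim^n\A[H]\neq0$ for every uncountable abelian group $H$. In particular, the single group $\Z^{(\omega_1)}$ works in all degrees. For each $n\geq3$ this is optimal. For countable $H\neq0$ we reach the same conclusion if $n=2$ and $2^{\aleph_0}<2^{\aleph_2}$, and for every $n\geq2$ if $\fb=\fd$ and $\wkd(S^2_1)$ holds. Finally, we show that $\bigwedge_{1\leq k<\omega}\dlim^k\A\neq0$ is consistent with $\fd=2^{\aleph_0}=\aleph_{\omega+1}$, which is the least possible value.
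\end{abstract}

\maketitle

\section{Introduction}

For $f\in\bai$, let $I_f=\{(m,l)\in\omega\times\omega\mid l<f(m)\}$. Given an abelian group $H$, the groups $\bigoplus_{I_f}H$ and the restriction maps between them form an inverse system $\A[H]$, indexed by $(\bai,\leq)$. One writes $\A$ for $\A[\Z]$. Marde\v{s}i\'c and Prasolov \cite{mp} showed that the derived limits of $\A$ are obstructions to the additivity of strong homology. It is now known that the groups $\dlim^n\A[H]$, for $n\geq1$, can all vanish simultaneously \cite{bl,bhl,ban_add}.

This paper concerns the opposite phenomenon. If the dominating number $\fd$ is $\omega_n$, then $\dlim^k\A[H]=0$ for all $k>n$, by Goblot's theorem \cite{goblot}. For $n=1$ the top limit $\dlim^1\A$ is nonzero \cite{mp,dsv}. For larger $n$, the top limit has been the subject of the following results.
\begin{itemize}
\item Bergfalk \cite{berg} obtained $\dlim^2\A\neq0$ from $\fb=\fd=\omega_2$ and $\diamondsuit(S^2_1)$. Veli\v{c}kovi\'c and Vignati \cite{vv} obtained $\dlim^n\A\neq0$ from $\fb=\fd=\omega_n$ and the weak diamonds $\wkd(S^{k+1}_k)$ for all $k<n$.
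\item Casarosa and Lambie-Hanson \cite[Theorem A]{cl} removed the assumption on $\fb$. They also proved that $\fd=\omega_n$ alone gives $\dlim^n\A[\Z^{(\omega_n)}]\neq0$, where $\Z^{(\kappa)}$ is the free abelian group of rank $\kappa$.
\item Bannister \cite{ban_wd} showed that $\wkd(S^1_0)$ can be omitted, and that any direct sum of $\omega_n$ nonzero groups can replace $\Z^{(\omega_n)}$. Zeng and Dai \cite{zd} showed that, in the top degree, nonvanishing for all nonzero countable groups implies nonvanishing for all nonzero groups.
\item Casarosa \cite{cas} obtained $\dlim^2\A\neq0$ from $\fd=2^{\aleph_0}=\omega_2$ and $\clubsuit(S^2_1)$.
\end{itemize}
For $n\geq2$, each of these nonvanishing theorems uses either guessing principles or a group of size at least $\aleph_n$. This suggests the following question.

\begin{qone}
For which abelian groups $H$ does $\fd=\omega_n$ imply $\dlim^n\A[H]\neq0$?
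\end{qone}

Our main theorem answers it for every $n\geq3$. The threshold turns out not to depend on $n$.

\begin{thma}
Let $1\leq n<\omega$.
\begin{enumerate}
\item If $\fd=\omega_n$, then $\dlim^n\A[H]\neq0$ for every uncountable abelian group $H$.
\item If $n\geq3$, then it is consistent with $\ZFC$ that $\fd=\omega_n$ and $\dlim^n\A[H]=0$ for every countable abelian group $H$.
\end{enumerate}
\end{thma}

The substance of the theorem is clause (1). Clause (2), a short application of Martin's Axiom, is included to show that (1) is sharp. Countable groups therefore need some additional hypothesis when $n\geq3$, but we show that much less is needed than was assumed before.

\begin{thmb}
Let $2\leq n<\omega$, let $H$ be a nonzero abelian group, and suppose that $\fd=\omega_n$. Then $\dlim^n\A[H]\neq0$ in each of the following cases:
\begin{enumerate}
\item $n=2$ and $2^{\aleph_0}<2^{\aleph_2}$;
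\item $\fb=\fd$ and $\wkd(S^2_1)$ holds.
\end{enumerate}
\end{thmb}

Clause (1) applies whenever $\fd=2^{\aleph_0}=\omega_2$, so $\clubsuit(S^2_1)$ can be deleted from the theorem of \cite{cas}. It also contains the case $n=2$ of Bannister's theorem, because $\wkd(S^2_1)$ implies $2^{\aleph_1}<2^{\aleph_2}$. Clause (2) reduces the $n$ weak diamonds of \cite{vv} to one. We do not fully settle Question 1 for $n=2$. The remaining case is that in which $H$ is countable, $\fb=\omega_1$ and $2^{\aleph_0}=2^{\aleph_2}$.

We next consider several degrees at once. In \cite[Theorem B]{cl} a model is built in which $\dlim^k\A\neq0$ for all $k\geq2$, and Bannister and Moore \cite{bm} added the degree $k=1$. Both models satisfy $\fd=\aleph_{\omega+2}$, while Goblot's theorem only requires $\fd\geq\aleph_{\omega+1}$. The following was left open in \cite{cl}.

\begin{qtwo}
Can $\dlim^k\A$ be nonzero for all $2\leq k<\omega$ when $\fd=\aleph_{\omega+1}$?
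\end{qtwo}

\begin{thmc}
It is consistent with $\ZFC$ that $\fb=\fd=2^{\aleph_0}=\aleph_{\omega+1}$ and $\dlim^k\A\neq0$ for all $1\leq k<\omega$.
\end{thmc}

We now describe the method and the plan of the paper. As in \cite{berg,vv,cl,ban_wd}, we build a coherent $k$-family by recursion, modifying it at stationarily many stages by coherent $(k-1)$-families. Section \ref{sec:coh} sets up this recursion. In the proof of \cite[Theorem A(1)]{cl}, whose idea goes back to Mitchell \cite{mitchell}, trivializations are defeated by writing the coefficient group as the union of a chain of length $\omega_k$, for each $k\leq n$. This is why the group is large.

Our observation is that the coefficient group is needed for this purpose only when $k=1$. We evaluate families in an ultraproduct of size $2^{\aleph_0}$, and chains of subgroups of the ultraproduct take care of all the higher levels. An ultrafilter constructed by Canjar \cite{canjar} makes this evaluation possible without a scale. Section \ref{sec:ultra} carries this out and proves Theorem A(1). Section \ref{sec:ctble} treats countable groups and proves Theorems A(2) and B. Section \ref{sec:squares} proves Theorem C.

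\subsection{Notation and conventions}

We write $S^\lambda_\kappa$ for $\{\alpha<\lambda\mid\cf(\alpha)=\kappa\}$ and $S^n_m$ for $S^{\omega_n}_{\omega_m}$. If $C$ is a club in $\delta$, then $\acc(C)$ is the set of its limit points below $\delta$. For stationary $S\subseteq\lambda$, the principle $\wkd(S)$ says that for every $F\colon{}^{<\lambda}2\to2$ there is $\sigma\colon\lambda\to2$ such that, for every $b\colon\lambda\to2$, the set $\{\xi\in S\mid\sigma(\xi)=F(b\res\xi)\}$ is stationary.

``Almost all'' means all but finitely many, and $=^*$, $<^*$, $\leq^*$ and $\subseteq^*$ have the corresponding meanings. A subset of $\bai$ is called cofinal in another if it is so with respect to $\leq^*$. A \emph{scale} is a $<^*$-increasing cofinal sequence in $\bai$.

If $a$ is a finite sequence from $\bai$, then $I_a=\bigcap_i I_{a(i)}$, with $I_\emptyset=\omega\times\omega$, and $a^i$ is $a$ with its $i$th entry deleted. The \emph{column} of a point $(m,l)$ is $m$. An $H$-valued function on a subset of $\omega\times\omega$ is extended by zero whenever a larger domain is needed.

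\section{Coherent families and their extensions}\label{sec:coh}

Fix an abelian group $H$.

\begin{definition}
Let $X\subseteq\bai$ and $k<\omega$. A \emph{$k$-family on $X$} is a map $\Phi$ that assigns a function $\Phi(a)\colon I_a\to H$ to each $a\in X^k$ and is alternating. That is, permuting $a$ multiplies $\Phi(a)$ by the sign of the permutation, and $\Phi(a)=0$ if $a$ has a repeated entry. In particular, a $0$-family is a single function $\omega\times\omega\to H$. The $k$-families on $X$ form a group $C^k(X)$. Define $d\colon C^k(X)\to C^{k+1}(X)$ by
\[
d\Phi(a)=\sum_{i\leq k}(-1)^i\,\Phi(a^i)\res I_a .
\]
We write $\Phi=^*\Phi'$ if $\Phi(a)=^*\Phi'(a)$ for all $a$. The family $\Phi$ is \emph{coherent} if $d\Phi=^*0$. For $k\geq1$, it is \emph{trivial} if $\Phi=^*d\Psi$ for some $\Psi\in C^{k-1}(X)$, and we then say that $\Psi$ \emph{trivializes} $\Phi$.
\end{definition}

If $k\geq1$, $\Phi\in C^k(X)$ and $g\in X$, let $\Phi_g$ be the $(k-1)$-family given by $\Phi_g(a)=\Phi(a\cat g)$. For $a\in X^k$ we have
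\begin{equation}\label{eq:cone}
d\Phi(a\cat g)=d(\Phi_g)(a)+(-1)^k\Phi(a)\qquad\text{on }I_a\cap I_g.
\end{equation}

The next fact is standard; see \cite[Propositions 2.4, 2.5 and 2.7, and Section 2.2]{cl}. Its last clause is a form of Goblot's theorem.

\begin{fact}\label{fact:basic}
Let $k\geq1$ and $X\subseteq\bai$.
\begin{enumerate}
\item Let $Y\subseteq X$ be cofinal in $X$. Every coherent $k$-family on $Y$ extends to one on $X$, and a coherent $k$-family on $X$ is trivial if its restriction to $Y$ is.
\item If $X$ is cofinal in $\bai$, then $\dlim^k\A[H]=0$ if and only if every coherent $k$-family on $X$ is trivial.
\item If $X$ has a cofinal subset of size less than $\omega_k$, then every coherent $k$-family on $X$ is trivial.
\end{enumerate}
\end{fact}

We also need a strong form of the existence of Hausdorff gaps, due to Talayco \cite{talayco}. See \cite{farah} for a sharper count, and \cite[Lemma 2.6]{cas} for arbitrary coefficients.

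\begin{fact}\label{fact:gaps}
Suppose that $H\neq0$, that $\langle h_i\mid i<\omega_1\rangle$ is $<^*$-increasing, and that $E\subseteq\omega\times\omega$ is such that $\langle I_{h_i}\cap E\mid i<\omega_1\rangle$ is strictly $\subseteq^*$-increasing. Then there are $2^{\aleph_0}$ coherent $1$-families on $\{h_i\mid i<\omega_1\}$, all vanishing outside $E$, whose pairwise differences are nontrivial.
\end{fact}

\begin{definition}
Let $\kappa$ be regular and uncountable. A \emph{filtration} of $X$ of length $\kappa$ is a sequence $\langle X_\xi,g_\xi\mid\xi<\kappa\rangle$ such that the sets $X_\xi$ form a continuous increasing chain with union $X$, each $X_\xi$ has size less than $\kappa$, and $g_\xi\in X_{\xi+1}\setminus X_\xi$.

The filtration is \emph{$k$-flexible at} $S\subseteq\kappa$ if a coherent $k$-family $\Phi$ on $X$ can be built by a recursion of the following kind. At each stage $\xi\in S$, the choices made so far determine $\Phi\res X_\xi$ and a family $\Lambda^\xi\in C^{k-1}(X_\xi)$. We may then choose an arbitrary coherent $\Theta^\xi\in C^{k-1}(X_\xi)$, and the recursion ensures that
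\begin{equation}\label{eq:twist}
\Phi(a\cat g_\xi)=\Lambda^\xi(a)+\Theta^\xi(a)\quad\text{on }I_a\cap I_{g_\xi},\text{ for all }a\in X_\xi^{k-1}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:flex}
For $k\geq1$, every filtration of length $\omega_k$ is $k$-flexible at every $S\subseteq\omega_k$.
\end{lemma}

\begin{proof}
Start with the zero family on $X_0$ and take unions at limits. Given $\Phi\res X_\xi$, Fact \ref{fact:basic}(3) provides a trivialization $\Psi$ of it. Put $\Lambda^\xi=(-1)^{k-1}\Psi$. Let $\Theta^\xi$ be the chosen coherent family, or $0$ if $\xi\notin S$. Then $\Upsilon=\Psi+(-1)^{k-1}\Theta^\xi$ also trivializes $\Phi\res X_\xi$. Extend $\Upsilon$ to $X_{\xi+1}$ by giving it the value $0$ on all new tuples, and set $\Phi(a)=d\Upsilon(a)$ for $a\in X_{\xi+1}^k\setminus X_\xi^k$. Then $\Phi\res X_{\xi+1}=^*d\Upsilon$ is coherent, and \eqref{eq:twist} holds.
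\end{proof}

We end this section with a lemma about groups. A family of homomorphisms with a common domain is \emph{point-finite} if each element of the domain is sent to $0$ by almost all of them.

\begin{lemma}\label{lem:groups}
Let $G\leq Q$ be abelian groups.
\begin{enumerate}
\item If $|G|\geq\mu>\aleph_0$, then there is a point-finite family of $\mu$ homomorphisms $Q\to\Q/\Z$, none of which vanishes on $G$.
\item Call $V\leq Q$ \emph{thin} if the image of $G$ in $Q/V$ has size at least $2^{\aleph_0}$. If $V$ is thin and $\kappa\leq2^{\aleph_0}$ is an infinite cardinal, then $Q$ is the union of an increasing chain $\langle V^\xi\mid\xi<\kappa\rangle$ of thin subgroups containing $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $Q$ in a divisible group, and write the latter as a direct sum of countable groups. At least $\mu$ of the coordinate projections are nonzero on $G$, since otherwise $|G|<\mu$. Follow each of these by a homomorphism to $\Q/\Z$ that is nonzero on the image of $G$.

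(2) By (1), applied in $Q/V$, there is a point-finite family of $2^{\aleph_0}$ homomorphisms on $Q$ that vanish on $V$ and not on $G$. Partition it into sets $J_\eta$, for $\eta<\kappa$, each of size $2^{\aleph_0}$. Let $V^\xi$ be the common kernel of the members of $\bigcup_{\eta\geq\xi}J_\eta$. These groups increase, and by point-finiteness their union is $Q$. The members of $J_\xi$ induce a point-finite family of $2^{\aleph_0}$ nonzero homomorphisms on the image of $G$ in $Q/V^\xi$. That image therefore has size at least $2^{\aleph_0}$.
\end{proof}

\section{Ultraproducts and nontrivial coherence}\label{sec:ultra}

In this section we prove Theorem A(1). Let $\U$ be a nonprincipal ultrafilter on $\omega$. Write $f\prec g$ if $\{m\mid f(m)<g(m)\}\in\U$, and $f\ll g$ if $f(m)+m<g(m)$ for almost all $m$. Let $\mathcal N$ be the set of nondecreasing $f\in\bai$ with $f(m)\geq m$ for all $m$.

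\begin{definition}
Let $k\geq1$. A set $X\subseteq\mathcal N$ is \emph{$k$-good} if it has size $\omega_k$, it is linearly ordered by $\prec$, each of its subsets of size less than $\omega_k$ has a strict $\prec$-bound in $X$, and each of its countable subsets has a $\ll$-bound in $X$.
\end{definition}

\begin{lemma}\label{lem:canjar}
If $\fd=\omega_n$, then for a suitable $\U$ there is an $n$-good cofinal subset of $\bai$.
\end{lemma}

\begin{proof}
Canjar \cite{canjar} proved in $\ZFC$ that there is a nonprincipal $\U$ for which the ultrapower $\bai/\U$ has cofinality $\cf(\fd)$. Fix such a $\U$ and a dominating family $\{h_\alpha\mid\alpha<\omega_n\}$. Recursively choose $f_\alpha\in\mathcal N$ with $h_\alpha\ll f_\alpha$ and $f_\beta\prec f_\alpha$ for all $\beta<\alpha$. Any countable set of functions is $\leq^*$-bounded by some $h_\alpha$, and so is $\ll$-bounded by $f_\alpha$. Hence $\{f_\alpha\mid\alpha<\omega_n\}$ is $n$-good.
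\end{proof}

\begin{lemma}\label{lem:good}
Suppose that $k\geq2$, $X$ is $k$-good, and $Y\subseteq X$ has size $\omega_{k-1}$. Then $X$ has a filtration of length $\omega_k$ such that $X_0=Y$, each $g_\xi$ is a strict $\prec$-bound of $X_\xi$, and $X_\xi$ is $(k-1)$-good for all $\xi\in S^k_{k-1}$.
\end{lemma}

\begin{proof}
Enumerate $X$ in type $\omega_k$. Recall that a set of size $\omega_{k-1}$ has a family of $\omega_{k-1}$ countable subsets that is cofinal under inclusion among all of its countable subsets. Given $X_\xi$ of size $\omega_{k-1}$, we can thus choose $X_{\xi+1}\supseteq X_\xi$ of the same size containing the $\xi$th element of $X$, a strict $\prec$-bound $g_\xi$ of $X_\xi$, and a $\ll$-bound for every countable subset of $X_\xi$. If $\cf(\xi)=\omega_{k-1}$, then every subset of $X_\xi$ of size less than $\omega_{k-1}$ lies in some $X_\eta$ with $\eta<\xi$. So $X_\xi$ is $(k-1)$-good.
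\end{proof}

The argument for uncountable groups applies with almost no change to countable groups when $2^{\aleph_0}<2^{\aleph_1}$, and we will need that case later. For the rest of the section we therefore assume:
\[
(*)\qquad H\text{ is uncountable, or }H\text{ is countable and nonzero and }2^{\aleph_0}<2^{\aleph_1}.
\]
Fix nonzero homomorphisms $p_i\colon H\to\Q/\Z$ for $i<\omega_1$. If $H$ is uncountable, use Lemma \ref{lem:groups}(1) to make this family point-finite. If $H$ is countable, the $p_i$ may all be equal. Let
\[
G_i=\prod_{m<\omega}\bigl(p_i[H]\bigr)^m\big/\,\U .
\]
The factors are countable and the $m$th has at least $2^m$ elements, so $|G_i|=2^{\aleph_0}$.

For $f\in\mathcal N$, let $B_f=\{(m,f(m)-l)\mid1\leq l\leq m<\omega\}$. This set consists of the top $m$ points of $I_f$ in each column $m$. For $\varphi\colon\omega\times\omega\to H$, let $E_{f,i}(\varphi)\in G_i$ be the class of the sequence
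\[
m\mapsto\bigl\langle p_i\bigl(\varphi(m,f(m)-l)\bigr)\mid1\leq l\leq m\bigr\rangle .
\]
The following properties are immediate from the definitions.
\begin{itemize}
\item[(E1)] $E_{f,i}$ is a homomorphism, and it vanishes on functions of finite support.
\item[(E2)] If $f=g$ or $f\prec g$, then $E_{f,i}(\varphi)$ depends only on $\varphi\res I_g$.
\item[(E3)] Every element of $G_i$ is $E_{f,i}(\theta)$ for some $\theta$ vanishing outside $B_f$.
\item[(E4)] If $h\ll f$, then $B_f\cap I_h$ is finite.
\end{itemize}

The next definition strengthens the existence of a nontrivial coherent family to a property that can be carried through an induction.

\begin{definition}
A sequence $V=\langle V_i\mid i<\omega_1\rangle$ is \emph{admissible} if each $V_i$ is a subgroup of $G_i$ of index $2^{\aleph_0}$. Let $k\geq1$, and let $X\subseteq\mathcal N$ be linearly ordered by $\prec$.
\begin{enumerate}
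\item A family $\Gamma\in C^k(X)$ is \emph{$V$-null} if $E_{a(0),i}(\Gamma(a))\in V_i$ for all $i<\omega_1$ and all $\prec$-increasing $a\in X^k$.
\item $X$ is \emph{$k$-rich} if, for every admissible $V$ and every $\Xi\in C^k(X)$, there is a coherent $\Phi\in C^k(X)$ such that $\Phi+\Xi-d\Psi$ is not $V$-null for any $\Psi\in C^{k-1}(X)$.
\end{enumerate}
\end{definition}

Taking $\Xi=0$ and $V_i=0$, we see from (E1) that a $k$-rich set carries a nontrivial coherent $k$-family. Restrictions of $V$-null families are $V$-null. Hence, by Fact \ref{fact:basic}(1), $X$ is $k$-rich whenever it has a $k$-rich cofinal subset.

\begin{lemma}\label{lem:base}
Every $1$-good set is $1$-rich.
\end{lemma}

\begin{proof}
Let $X$ be $1$-good, and fix $V$ and $\Xi$. Choose a filtration of $X$ of length $\omega_1$ in which each $g_\xi$ is a $\ll$-bound of $X_\xi$. By (E4), any function vanishing outside $B_{g_\xi}$ is a coherent $0$-family on $X_\xi$. So, by Lemma \ref{lem:flex}, (E2) and (E3), for every $v\in\prod_{\xi<\omega_1}G_\xi$ there is a coherent $\Phi\in C^1(X)$ with
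\[
E_{g_\xi,\xi}\bigl(\Phi(g_\xi)+\Xi(g_\xi)\bigr)=v_\xi\qquad\text{for all }\xi<\omega_1.
\]
If $\Phi+\Xi-d\psi$ is $V$-null for some $\psi\colon\omega\times\omega\to H$, then
\begin{equation}\label{eq:base}
v_\xi-E_{g_\xi,\xi}(\psi)\in V_\xi\qquad\text{for all }\xi<\omega_1.
\end{equation}
It remains to choose $v$ so that no $\psi$ satisfies \eqref{eq:base}.

Suppose that $H$ is uncountable, and take any $v_\xi\in G_\xi\setminus V_\xi$. Every $\psi$ has countable range, so by point-finiteness $p_\xi\circ\psi=0$ for all but countably many $\xi$. At any such $\xi$, \eqref{eq:base} fails.

Suppose that $H$ is countable. There are only $2^{\aleph_0}$ functions $\psi$, whereas $\prod_\xi G_\xi/V_\xi$ has at least $2^{\aleph_1}$ elements. By $(*)$, a suitable $v$ exists.
\end{proof}

The heart of the paper is the following stepping-up lemma. It uses no guessing principle and no further information about $H$.

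\begin{lemma}\label{lem:step}
Let $k\geq2$, let $\kappa>\omega_1$ be regular, and let $S\subseteq\kappa$ be stationary. Suppose that $X\subseteq\mathcal N$ is linearly ordered by $\prec$ and has a filtration of length $\kappa$ that is $k$-flexible at $S$. Suppose also that, for each $\xi\in S$, the set $X_\xi$ is $(k-1)$-rich and $g_\xi$ is a strict $\prec$-bound of it. Then $X$ is $k$-rich.
\end{lemma}

\begin{proof}
Fix an admissible $V$ and $\Xi\in C^k(X)$. Since $\kappa\leq|X|\leq2^{\aleph_0}$, Lemma \ref{lem:groups}(2) gives admissible sequences $V^\xi$, for $\xi<\kappa$, such that each $\langle V^\xi_i\mid\xi<\kappa\rangle$ is an increasing chain of groups containing $V_i$, with union $G_i$.

Build $\Phi$ using flexibility. At stage $\xi\in S$, apply the richness of $X_\xi$ to $V^\xi$ and the family $\Lambda^\xi+\Xi_{g_\xi}\res X_\xi$. This gives a coherent $\Theta^\xi$ such that
\begin{equation}\label{eq:choice}
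\Theta^\xi+\Lambda^\xi+\Xi_{g_\xi}\res X_\xi-d\Upsilon\ \text{ is not $V^\xi$-null for any }\Upsilon\in C^{k-2}(X_\xi).
\end{equation}

Suppose that $\Gamma=\Phi+\Xi-d\Psi$ is $V$-null for some $\Psi\in C^{k-1}(X)$. For each $\eta<\kappa$ there are fewer than $\kappa$ pairs $(a,i)\in X_\eta^{k-1}\times\omega_1$. Hence there is $h(\eta)<\kappa$ such that $\Psi\res X_\eta$ is $V^{h(\eta)}$-null. Choose a limit ordinal $\xi\in S$ that is closed under $h$. By continuity of the filtration, $\Psi\res X_\xi$ is $V^\xi$-null.

Let $g=g_\xi$, and let $a\in X_\xi^{k-1}$ be increasing. By \eqref{eq:cone} and \eqref{eq:twist},
\begin{equation}\label{eq:key}
\bigl(\Theta^\xi+\Lambda^\xi+\Xi_g-d(\Psi_g)\bigr)(a)=\Gamma(a\cat g)+(-1)^{k-1}\Psi(a)\qquad\text{on }I_a\cap I_g.
\end{equation}
The tuple $a\cat g$ is increasing, so $E_{a(0),i}$ sends both terms on the right into $V^\xi_i$. By (E2), the restriction to $I_g$ does not affect $E_{a(0),i}$. Thus $\Upsilon=\Psi_g\res X_\xi$ contradicts \eqref{eq:choice}.
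\end{proof}

\begin{theorem}\label{thm:rich}
Assume $(*)$. For every $k\geq1$, every $k$-good set is $k$-rich.
\end{theorem}

\begin{proof}
We use induction on $k$, starting from Lemma \ref{lem:base}. For $k\geq2$, the filtration of Lemma \ref{lem:good} is $k$-flexible at $S^k_{k-1}$ by Lemma \ref{lem:flex}. So Lemma \ref{lem:step} applies.
\end{proof}

Together with Lemma \ref{lem:canjar} and Fact \ref{fact:basic}(2), this gives the following corollary, which contains Theorem A(1).

\begin{corollary}\label{cor:main}
If $1\leq n<\omega$, $\fd=\omega_n$ and $(*)$ holds, then $\dlim^n\A[H]\neq0$. \qed
\end{corollary}

\section{Countable coefficients}\label{sec:ctble}

Throughout this section $H$ is countable. By Theorem A(1), this is the only case of Theorem B that remains.

\subsection{Sharpness}

\begin{proposition}\label{prop:ma}
Assume $\MA_{\aleph_2}$. If $k\geq2$ and $|X|\leq\omega_k$, then every coherent $k$-family on $X$ is trivial.
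\end{proposition}

\begin{proof}
First let $k=2$, and let $\Phi\in C^2(X)$ be coherent. We use one elementary observation. If $\Delta$ is a $2$-family on a set $F$ and $d\Delta$ vanishes at the point $z$, then there is a function $u\colon F^z\to H$, where $F^z=\{f\in F\mid z\in I_f\}$, such that $\Delta(f,g)(z)=u(g)-u(f)$ for all $f,g\in F^z$. Moreover, $u$ is unique up to a constant.

Let $\mathbb P$ consist of the pairs $(F,B)$ such that $F\subseteq X$ is finite, $B\in C^2(F)$, $B=^*0$, and $d(\Phi\res F-B)=0$. Order $\mathbb P$ by extension. We claim that $(F_0,B_0)$ and $(F_1,B_1)$ are compatible whenever $B_0$ and $B_1$ agree on $F_0\cap F_1$.

To see this, let $F=F_0\cup F_1$. Let $Z\subseteq\omega\times\omega$ be a finite set outside which $B_0$, $B_1$ and $d\Phi\res F$ vanish, and let $B$ vanish outside $Z$. For $z\in Z$ and $j<2$, the observation applied to $\Phi\res F_j-B_j$ gives a function $u_j\colon F_j^z\to H$. The difference $u_0-u_1$ is constant on the common domain, so we may assume that $u=u_0\cup u_1$ is a function. Put
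\[
B(f,g)(z)=\Phi(f,g)(z)-u(g)+u(f)\qquad\text{for }f,g\in F^z.
\]
Then $(F,B)$ is a condition extending both given ones.

As $H$ is countable, there are only countably many conditions with a given $F$. So $\mathbb P$ is ccc, by the claim and the $\Delta$-system lemma. Every condition is compatible with $(\{f\},0)$, so the conditions with $f\in F$ are dense. Now $\MA_{\aleph_2}$ yields $B\in C^2(X)$ with $B=^*0$ and $d(\Phi-B)=0$. Applying the observation at every point gives $\Psi$ with $\Phi-B=d\Psi$. Thus $\Phi$ is trivial.

For $k>2$ we use induction, as in the proof of Goblot's theorem. Well-order $X$ in type at most $\omega_k$. Suppose that $\Psi$ trivializes $\Phi$ on the set $Y$ of predecessors of some $g\in X$. Let $T\in C^{k-1}(Y)$ equal $\Phi_g+(-1)^k\Psi$ on $I_g$ and vanish outside $I_g$. By \eqref{eq:cone}, $T$ is coherent. Since $|Y|\leq\omega_{k-1}$, it has a trivialization $\Upsilon$. By \eqref{eq:cone} again, setting $\Psi(a\cat g)=\Upsilon(a)\res I_{a\cat g}$ extends $\Psi$ to a trivialization of $\Phi$ on $Y\cup\{g\}$.
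\end{proof}

If $n\geq3$, then $\MA+2^{\aleph_0}=\aleph_n$ is consistent, and it implies both $\MA_{\aleph_2}$ and $\fd=\omega_n$. So Proposition \ref{prop:ma} and Fact \ref{fact:basic}(2) prove Theorem A(2).

\subsection{The second derived limit}

From now on $H\neq0$. The proof of Theorem B(1) divides according to the value of $\fb$. When $\fb=\omega_1$, the point is that a trivialization is determined by an object of size $\aleph_1$. The underlying fact about unbounded families is familiar from work on $\dlim^1\A$; compare \cite[Lemma 4.4]{ban_add}.

\begin{proposition}\label{prop:b1}
If $\fb=\omega_1$, $\fd=\omega_2$ and $2^{\aleph_1}<2^{\aleph_2}$, then $\dlim^2\A[H]\neq0$.
\end{proposition}

\begin{proof}
Let $X$ be a $2$-good cofinal set, as in Lemma \ref{lem:canjar}. Take a filtration as in Lemma \ref{lem:good} in which $X_0$ is unbounded in $(\bai,\leq^*)$.

Note first that, for any $f$, a set $y\subseteq I_f$ that has finite intersection with $I_h$ for all $h\in X_0$ is finite. Indeed, otherwise $y$ meets infinitely many columns. For each $m$ we could then choose a point $(m',u(m))\in y$ with $m'\geq m$. Since the members of $X_0$ are nondecreasing, $u$ would be a $\leq^*$-bound of $X_0$.

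Let $\xi\in S^2_1$. The $1$-good set $X_\xi$ has a cofinal $\ll$-increasing sequence $\langle h_i\mid i<\omega_1\rangle$. Since $h_i\prec h_{i+1}\prec g_\xi$, the sets $I_{h_i}\cap I_{g_\xi}$ are strictly $\subseteq^*$-increasing. By Facts \ref{fact:gaps} and \ref{fact:basic}(1), there is a coherent $T^\xi\in C^1(X_\xi)$ such that no single function agrees with every $T^\xi(f)$ almost everywhere on $I_f\cap I_{g_\xi}$.

For $\sigma\colon S^2_1\to2$, let $\Phi^\sigma$ be the coherent $2$-family given by Lemma \ref{lem:flex} with the choices $\Theta^\xi=\sigma(\xi)T^\xi$. Suppose that each $\Phi^\sigma$ has a trivialization $\Psi^\sigma$. Since $|C^1(X_0)|=2^{\aleph_1}<2^{\aleph_2}$, there are $\sigma\neq\tau$ such that $\Psi=\Psi^\sigma-\Psi^\tau$ vanishes on $X_0$. Let $\xi$ be the first point at which $\sigma$ and $\tau$ differ, and say $\sigma(\xi)=1$.

The families $\Phi^\sigma$ and $\Phi^\tau$ agree on $X_\xi$, so $\Psi\res X_\xi$ is coherent. For $f\in X_\xi$, the support of $\Psi(f)$ therefore has finite intersection with $I_h$ for all $h\in X_0$, and so it is finite. The two recursions also have the same $\Lambda^\xi$. Hence, on $I_f\cap I_{g_\xi}$,
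\[
T^\xi(f)=(\Phi^\sigma-\Phi^\tau)(f,g_\xi)=^*\Psi(g_\xi)-\Psi(f)=^*\Psi(g_\xi).
\]
This contradicts the choice of $T^\xi$.
\end{proof}

When $\fb=\omega_2$, we use instead a gap that remains nontrivial after any perturbation whose rate of coherence is suitably bounded.

\begin{lemma}\label{lem:fast}
Suppose that $\fb>\omega_1$ and that $\langle h_i\mid i<\omega_1\rangle$ is $<^*$-increasing. For each $j<\omega_1$, let $\mathcal L_j$ be a set of at most $\aleph_1$ functions from $j$ to $\omega$. Then there is a coherent $1$-family $\Theta$ on $\{h_i\mid i<\omega_1\}$ such that $\Theta+\Xi$ is nontrivial for every $1$-family $\Xi$ with the following property: for each $j$ there is $\ell\in\mathcal L_j$ such that, for all $i<j$, $d\Xi(h_{i+1},h_j)$ vanishes in all columns $m\geq\ell(i)$.
\end{lemma}

\begin{proof}
Fix injections $e_j\colon j\to\omega$, for $j<\omega_1$, such that $e_j\res i=^*e_i$ whenever $i<j$ (see the construction of an Aronszajn tree in \cite[Chapter II]{kunen}). For $i<i'$, choose $r(i,i')=r(i',i)$ so that $h_i(m)<h_{i'}(m)$ for all $m\geq r(i,i')$, and put $r(i,i)=0$. Enlarge $\mathcal L_j$ by adding the functions $i\mapsto r(i,i+1)$ and, for each $i'\leq j$, $i\mapsto r(i,i')$.

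Since $\fb>\omega_1$, there is a strictly increasing $w\in\bai$ such that, for all $j$ and all $\ell\in\mathcal L_j$, we have $w(e_j(i))>\ell(i)$ for almost all $i<j$. Put
\[
m_{ij}=w(e_j(i)),\qquad z_{ij}=(m_{ij},h_i(m_{ij})).
\]
For fixed $j$, the points $z_{ij}$ lie in distinct columns. Fix a nonzero $c\in H$. Let $\Theta(h_j)$ take the value $c$ at those $z_{ij}$, $i<j$, that lie in $I_{h_j}$, and the value $0$ elsewhere.

Let $i'<j$. For almost all $i<i'$ we have $z_{ij}=z_{ii'}$, and for almost all $i\in[i',j)$ we have $z_{ij}\notin I_{h_{i'}}$. So $\Theta$ is coherent. Also, for almost all $i'<i$, the point $z_{i',i+1}$ lies strictly below the graph of $h_i$. So $\Theta(h_{i+1})$ is nonzero at only finitely many points of that graph.

Suppose that $\Xi$ has the stated property and that $\psi$ trivializes $\Theta+\Xi$. Then $\psi$ and $\Xi(h_{i+1})$ differ at only finitely many points of $I_{h_{i+1}}$ on the graph of $h_i$. Let $s(i)<\omega$ bound the columns of these points. Now fix $j$. For almost all $i<j$, the point $z=z_{ij}$ lies in $I_{h_{i+1}}\cap I_{h_j}$ and satisfies
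\[
\psi(z)=c+\Xi(h_j)(z)=c+\Xi(h_{i+1})(z).
\]
Hence $s(i)\geq m_{ij}\geq e_j(i)$ for almost all $i<j$. So $s\colon\omega_1\to\omega$ is finite-to-one on every countable ordinal, which is impossible.
\end{proof}

\begin{proposition}\label{prop:b2}
If $\fb=\fd=\omega_2$, then $\dlim^2\A[H]\neq0$.
\end{proposition}

\begin{proof}
Fix a scale $\langle f_\alpha\mid\alpha<\omega_2\rangle$, identify $\alpha$ with $f_\alpha$, and use the filtration with $X_\delta=\delta$ and $g_\delta=\delta$.

For each $\beta<\omega_2$, choose $\aleph_1$ countable subsets of $\beta+1$ that are cofinal among its countable subsets. On each of them, choose $\aleph_2$ functions into $\omega$ that are cofinal under pointwise domination. List all of these functions as $\langle\ell_\eta\mid\eta<\omega_2\rangle$. The list has the following property.
\begin{itemize}
\item[$(\circ)$] For every $\beta<\omega_2$ and $\ell\colon\beta+1\to\omega$ there is $\zeta<\omega_2$ such that, for each countable $N\subseteq\beta+1$, some $\ell_\eta$ with $\eta<\zeta$ is defined on $N$ and dominates $\ell$ there.
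\end{itemize}

Build a coherent $2$-family $\Phi$ as in Lemma \ref{lem:flex}. At stage $\delta\in S^2_1$, that proof gives $d\Lambda^\delta=^*-\Phi\res\delta$. For $\alpha,\beta<\delta$, choose $t^\delta(\alpha,\beta)<\omega$ so that $(d\Lambda^\delta+\Phi)(\alpha,\beta)$ vanishes in all columns $m\geq t^\delta(\alpha,\beta)$. Fix an increasing cofinal sequence $\langle\delta_i\mid i<\omega_1\rangle$ in $\delta$. Let $\mathcal L_j$ consist of the functions
\[
i\mapsto\max\{t^\delta(\delta_{i+1},\delta_j),\ \ell_\eta(\delta_{i+1})\}\qquad(i<j),
\]
for those $\eta<\delta$ for which this is defined. Apply Lemma \ref{lem:fast} with $h_i=f_{\delta_i}$, and let $\Theta^\delta$ be a coherent extension to $\delta$ of the resulting family.

Suppose that $\Psi$ trivializes $\Phi$. Choose $t(\alpha,\beta)$ so that $(d\Psi-\Phi)(\alpha,\beta)$ vanishes in all columns $m\geq t(\alpha,\beta)$. Let $\zeta(\beta)$ be given by $(\circ)$ for the function $t(\cdot,\beta)$, and take $\delta\in S^2_1$ closed under $\zeta$. Since
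\[
d(\Lambda^\delta+\Psi)=(d\Lambda^\delta+\Phi)+(d\Psi-\Phi)\qquad\text{on }\delta,
\]
the restriction of $\Xi=\Lambda^\delta+\Psi\res\delta$ to $\{\delta_i\mid i<\omega_1\}$ has the property in Lemma \ref{lem:fast}. So $\Theta^\delta+\Xi$ is nontrivial. But for $\alpha<\delta$ we have $I_{f_\alpha}\subseteq^*I_{f_\delta}$, and \eqref{eq:twist} gives
\[
(\Theta^\delta+\Xi)(\alpha)=^*\Phi(\alpha,\delta)+\Psi(\alpha)=^*\Psi(\delta)\res I_{f_\alpha}.
\]
Thus $\Psi(\delta)$ trivializes $\Theta^\delta+\Xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
If $2^{\aleph_0}<2^{\aleph_1}$, apply Corollary \ref{cor:main}. Otherwise $2^{\aleph_1}<2^{\aleph_2}$. Since $\fb$ is $\omega_1$ or $\omega_2$, one of Propositions \ref{prop:b1} and \ref{prop:b2} applies.
\end{proof}

\subsection{A single weak diamond}

For Theorem B(2) we repeat the induction of Section \ref{sec:ultra}, with groups of gaps in place of the ultraproducts. Assume that $n\geq2$, $\fb=\fd=\omega_n$, and $\wkd(S^2_1)$ holds. Fix a scale $\langle f_\alpha\mid\alpha<\omega_n\rangle$, and again identify $\alpha$ with $f_\alpha$.

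For $\delta\in S^n_1$, let $Q_\delta$ be the group of all $1$-families on clubs of $\delta$, where two families are identified if their difference is trivial on some smaller club. Write $[\Theta]$ for the class of $\Theta$. Let $K_\delta\leq Q_\delta$ consist of the classes of coherent families. By Facts \ref{fact:basic}(1) and \ref{fact:gaps}, $|K_\delta|\geq2^{\aleph_0}$, and each member of $K_\delta$ is represented by a coherent family on any given club of $\delta$.

Call $W=\langle W_\delta\mid\delta\in S^n_1\rangle$ \emph{admissible} if each $W_\delta$ is a subgroup of $Q_\delta$ and the image of $K_\delta$ in $Q_\delta/W_\delta$ has size at least $2^{\aleph_0}$. Let $D$ be a club in some ordinal at most $\omega_n$, and let $k\geq2$. Call $\Gamma\in C^k(D)$ \emph{$W$-null} if
\[
\bigl[\langle\Gamma(\alpha\cat t)\mid\alpha\in D\cap\delta\rangle\bigr]\in W_\delta
\]
for every increasing $t\in D^{k-1}$ whose first entry $\delta$ lies in $\acc(D)\cap S^n_1$. Here the domain of $\Gamma(\alpha\cat t)$ differs from $I_{f_\alpha}$ by a finite set, because we are working along a scale.

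\begin{claim}\label{claim:wd}
Let $2\leq k\leq n$, and let $D$ be a club in an ordinal at most $\omega_n$ of cofinality $\omega_k$. For every admissible $W$ and every $\Xi\in C^k(D)$, there is a coherent $\Phi\in C^k(D)$ such that $\Phi+\Xi-d\Psi$ is not $W$-null for any $\Psi\in C^{k-1}(D)$.
\end{claim}

\begin{proof}
Nullity passes to smaller clubs, and coherent families extend from them. So we may assume that $D$ has order type $\omega_k$. Let $\langle g_\xi\mid\xi<\omega_k\rangle$ be its increasing enumeration, and put $X_\xi=D\cap g_\xi$. We build $\Phi$ by Lemma \ref{lem:flex}, with $S=S^k_{k-1}$, arguing by induction on $k$.

Let $k=2$. For $\xi\in S$ and $\delta=g_\xi$, we work in $Q_\delta/W_\delta$. Choose a set $R_\xi$ of representatives for the cosets of the image of $K_\delta$. As this image is nonzero, every coset meets both $R_\xi$ and its complement. For $\Upsilon\in C^1(X_\xi)$, let $F_\xi(\Upsilon)=1$ if $-[\Upsilon]\in R_\xi$, and $F_\xi(\Upsilon)=0$ otherwise.

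Since $H$ is countable, a family $\Psi\in C^1(D)$ can be coded by some $b\colon\omega_2\to2$, using the $\eta$th block of $\omega$ bits for $\Psi(g_\eta)$. Then $b\res\xi$ codes $\Psi\res X_\xi$ for club many $\xi$. So $\wkd(S^2_1)$ gives $\sigma\colon\omega_2\to2$ such that, for every $\Psi$, there is $\xi\in S$ with $\sigma(\xi)=F_\xi(\Psi\res X_\xi)$. At stage $\xi\in S$, choose $\Theta^\xi$ so that
\[
v_\xi=[\Theta^\xi+\Lambda^\xi+\Xi_{g_\xi}\res X_\xi]
\]
lies in $R_\xi$ if and only if $\sigma(\xi)=0$. Suppose that $\Phi+\Xi-d\Psi$ is $W$-null. The family $d(\Psi_{g_\xi})$ is trivial, so \eqref{eq:key} gives $v_\xi=-[\Psi\res X_\xi]$ in $Q_\delta/W_\delta$ for all $\xi\in S$. This fails at any $\xi$ with $\sigma(\xi)=F_\xi(\Psi\res X_\xi)$.

Now let $k>2$. By Lemma \ref{lem:groups}(2), there are admissible sequences $W^\xi$, for $\xi<\omega_k$, such that each $\langle W^\xi_\delta\mid\xi<\omega_k\rangle$ is an increasing chain of groups containing $W_\delta$, with union $Q_\delta$. For $\xi\in S$, the set $X_\xi$ is a club in an ordinal of cofinality $\omega_{k-1}$. By the inductive hypothesis we can choose $\Theta^\xi$ satisfying \eqref{eq:choice}, with $W^\xi$ in place of $V^\xi$.

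Suppose that $\Gamma=\Phi+\Xi-d\Psi$ is $W$-null. Each $X_\eta$ has fewer than $\omega_k$ tuples, so $\Psi\res X_\xi$ is $W^\xi$-null for club many $\xi$. Fix such a $\xi\in S$. Apply \eqref{eq:key} to the tuples $a=\alpha\cat t$, where $t\in X_\xi^{k-2}$ is increasing and $\alpha\in D\cap t(0)$. Since $t\cat g_\xi$ is increasing and has the same first entry as $t$, the left side of \eqref{eq:key} is a $W^\xi$-null family. This contradicts the choice of $\Theta^\xi$.
\end{proof}

Apply Claim \ref{claim:wd} with $k=n$, $D=\omega_n$, $\Xi=0$ and all $W_\delta=0$. The resulting coherent $n$-family on the scale is nontrivial. This proves Theorem B(2).

\section{Simultaneous nonvanishing from squares}\label{sec:squares}

In this section we prove Theorem C. For a stationary subset $S$ of a regular cardinal $\lambda$, let $\square(\lambda,S)$ assert that there are clubs $C_\delta\subseteq\delta$, for the limit ordinals $\delta<\lambda$, such that $\beta\notin S$ and $C_\beta=C_\delta\cap\beta$ whenever $\beta\in\acc(C_\delta)$.

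The recursion in the next proof is that of \cite[Lemma 5.3]{cl}. There it is combined with $\wkd(S)$. Lemma \ref{lem:step} makes that assumption unnecessary, and this is what allows $\lambda=\aleph_{\omega+1}$.

\begin{theorem}\label{thm:square}
Suppose that $\fb=\fd=\lambda$, that $k\geq2$, and that $\square(\lambda,S)$ holds for some stationary $S\subseteq S^\lambda_{\omega_{k-1}}$. If $H$ satisfies $(*)$, then $\dlim^k\A[H]\neq0$.
\end{theorem}

\begin{proof}
Fix any nonprincipal $\U$ and a $\ll$-increasing scale $\langle f_\alpha\mid\alpha<\lambda\rangle$ in $\mathcal N$. Identify $\alpha$ with $f_\alpha$, and use the filtration with $X_\delta=\delta$ and $g_\delta=\delta$. For $\delta\in S$, any cofinal subset of $\delta$ of order type $\omega_{k-1}$ is $(k-1)$-good. So $X_\delta$ is $(k-1)$-rich, by Theorem \ref{thm:rich}. By Lemma \ref{lem:step} and Fact \ref{fact:basic}(2), it now suffices to show that the filtration is $k$-flexible at $S$.

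Suppose that a coherent $\Phi\res\delta$ has been defined. Call $\Lambda\in C^{k-1}(\delta)$ a \emph{cap} of $\delta$ if $d\Lambda=^*(-1)^{k-1}\Phi\res\delta$. By \eqref{eq:cone}, setting $\Phi(a\cat\delta)=\Lambda(a)\res I_{a\cat\delta}$ gives a coherent family on $\delta+1$ exactly when $\Lambda$ is a cap. The sum of a cap and a coherent family is a cap. We choose caps recursively, maintaining the following condition for limit ordinals $\delta\notin S$:
\[
(\dagger)\qquad\Phi_\delta\res\beta=^*\Phi_\beta\res\beta\quad\text{for all }\beta\in\acc(C_\delta).
\]

\emph{Case 1: $\delta$ is not a limit ordinal, or $\acc(C_\delta)$ is empty.} Then $\cf(\delta)\leq\omega$, so a cap exists by Fact \ref{fact:basic}(3). Use any cap.

\emph{Case 2: $\acc(C_\delta)$ has a largest element $\beta$.} Again $\cf(\delta)=\omega$, so there is a cap $\Lambda$. Evaluating $d\Lambda=^*(-1)^{k-1}\Phi$ at the tuples $a\cat\beta$, and using \eqref{eq:cone}, we get
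\[
\Phi_\beta=^*\Lambda+(-1)^{k-1}d(\Lambda_\beta)\qquad\text{on }\beta.
\]
The right side is defined on all of $\delta$ and is a cap. Use this cap. Then $(\dagger)$ holds for $\beta$ by construction. It holds for the smaller members of $\acc(C_\delta)$ because they lie in $\acc(C_\beta)$ and $\beta\notin S$.

\emph{Case 3: $\acc(C_\delta)$ is unbounded in $\delta$.} The members $\beta$ of $\acc(C_\delta)$ are not in $S$, so by $(\dagger)$ the caps $\Phi_\beta\res\beta$ agree with one another modulo finite sets. Let $\Lambda^\delta(a)=\Phi_\beta(a)$, where $\beta$ is the least member of $\acc(C_\delta)$ above all entries of $a$. Then $\Lambda^\delta$ is a cap of $\delta$ that agrees modulo finite sets with each $\Phi_\beta\res\beta$. If $\delta\notin S$, use $\Lambda^\delta$. If $\delta\in S$, then $(\dagger)$ requires nothing, and we may use $\Lambda^\delta+\Theta^\delta$ for any coherent $\Theta^\delta$.

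Every $\delta\in S$ has uncountable cofinality and so falls under Case 3. This proves flexibility.
\end{proof}

\begin{proof}[Proof of Theorem C]
Work in $L$, and let $\lambda=\aleph_{\omega+1}$. By Jensen's work \cite{jensen}, for each $k\geq2$ there is a stationary $S_k\subseteq S^\lambda_{\omega_{k-1}}$ such that $\square(\lambda,S_k)$ holds.

Bannister and Moore \cite[Theorem 5.1]{bm} proved that, if $\lambda$ is uncountable and $\lambda^{<\lambda}=\lambda$, then some ccc poset $\mathbb P$ forces $2^{\aleph_0}=\lambda$, $\MA(\sigma\text{-linked})$ and $\dlim^1\A\neq0$. In particular, $\mathbb P$ forces $\fb=\fd=\lambda$. Fix such a $\mathbb P$ in $L$. Let $\mathbb C\in L$ be the poset that adds $\lambda^+$ Cohen subsets of $\omega_1$ with countable conditions. It is $\sigma$-closed and $\aleph_2$-cc.

By Easton's lemma, $\mathbb P$ is ccc in $L^{\mathbb C}$, and $\mathbb C$ adds no reals to $L^{\mathbb P}$. So $L^{\mathbb P\times\mathbb C}$ has the same cofinalities as $L$, and it satisfies
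\[
\fb=\fd=2^{\aleph_0}=\lambda<2^{\aleph_1}.
\]
A trivialization of a $1$-family is a real, so $\dlim^1\A\neq0$ continues to hold. By the chain conditions each $S_k$ remains stationary, so $\square(\lambda,S_k)$ also continues to hold. Since $\Z$ satisfies $(*)$ in this model, Theorem \ref{thm:square} gives $\dlim^k\A\neq0$ for all $k\geq2$.
\end{proof}

We close with the two cases that our methods leave open. By Theorem B(1) and Proposition \ref{prop:b2}, a counterexample to the first would have to satisfy $\fb=\omega_1$ and $2^{\aleph_0}=2^{\aleph_2}$.

\begin{question}
Does $\fd=\omega_2$ imply $\dlim^2\A\neq0$? For $n\geq3$, can the assumption $\fb=\fd$ be removed from Theorem B(2)?
\end{question}

\end{document}
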